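# Finitely many walls in the Reeb cone for all sheaves of a fixed numerical type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hada proved that a single equivariant torsion-free sheaf on a normal affine cone has finitely many Harder–Narasimhan filtrations as the Reeb vector varies. We prove that one finite semialgebraic decomposition of the Reeb cone governs stability for all sheaves of a fixed numerical type. We also prove that the reflexive sheaves of that type which are semistable for some Reeb vector form a bounded family. The Reeb vector may be irrational and is not confined to a compact set.

## 1. Introduction

Let $T$ be a complex algebraic torus with character lattice $X$, and put $\mathfrak t=\operatorname{Hom}(X,\mathbb R)$. Let $\mathcal C=\operatorname{Spec}R$ be a normal affine variety of dimension $d\ge2$ with a good $T$-action. Thus the action is effective, $R_0=\mathbb C$, and the Reeb cone
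$$\mathfrak t_+=\{\tau:\chi(\tau)>0\text{ whenever }\chi\ne0,\ R_\chi\ne0\}$$
is nonempty. Modules are finitely generated and $X$-graded unless stated otherwise. For $\tau\in\mathfrak t_+$, the series $F_M(\tau)=\sum_\chi\dim M_\chi\,e^{-\chi(\tau)}$ has an expansion
$$F_M(t\tau)=a_0(M)t^{-d}+a_1(M)t^{1-d}+a_2(M)t^{2-d}+\cdots .$$
The **type** of $M$ is the triple $(a_0,a_1,a_2)$ of rational functions of $\tau$. It plays the role of the rank and the first two Chern classes. The slope of a nonzero torsion-free module is
$$\mu_\tau(M)=\frac{a_1(M)/\operatorname{rk}M-a_1(R)}{a_0(R)}.$$

Stability may be tested either on $X$-graded submodules or on all submodules graded by the values of $\tau$. Indeed, a submodule of the second kind has the same $\tau$-Hilbert function as its $X$-graded initial submodule [H, §4.1].

Call a filtration by saturated submodules **$\tau$-admissible** if its factors are $\tau$-semistable with non-increasing slopes. The set of admissible filtrations determines semistability, stability and the Harder–Narasimhan (HN) filtration, which is the coarsest one.

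A class of modules is **bounded** if its members are cokernels of graded maps $F_1\to F_0$, for finitely many pairs $(F_1,F_0)$ of graded free modules.

### Previous results

Hada [H, Theorem C] proved the following for a *fixed* torsion-free module. Its stable cone is open, its semistable cone is defined by finitely many slope inequalities, and only finitely many HN filtrations occur on $\mathfrak t_+$. The resulting decomposition depends on the module. For one sheaf on a projective variety, the analogous finiteness is due to Neumann; see [JLR] for normal varieties.

For a fixed rational polarization, boundedness of semistable sheaves is due to Maruyama and Langer [L1]; see [N] for stacks. For varying polarizations on a smooth projective variety, the uniform boundedness theorems of [MW, GT, GRT, PRT] concern compact sets of polarizations. On smooth surfaces, finiteness of walls is also known when the nef cone is rational polyhedral [Li, §4.1]. These results do not cover variation of the Reeb vector, which changes the quotient space.

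### New results

**Theorem 1.** *Fix a type. Let $\mathcal S$ be the class of all torsion-free modules of that type which are $\tau$-semistable for at least one $\tau\in\mathfrak t_+$.*

*(a) The reflexive hulls of the members of $\mathcal S$ form a bounded class.*

*(b) There is a finite decomposition of $\mathfrak t_+$ into semialgebraic cones such that, for every $M\in\mathcal S$, the set of $\tau$-admissible filtrations of $M$ depends only on the cone containing $\tau$. The cones are defined by sign conditions on finitely many homogeneous polynomials with rational coefficients, of degree $\operatorname{embdim}\mathcal C-d+1$.*

In particular, the class of all $\tau$-semistable modules of a given type takes only finitely many values as $\tau$ runs over the whole Reeb cone. The same holds for stable modules.

**Theorem 2.** *Theorem 1(b) also holds with $\mathcal S$ replaced by any bounded class of torsion-free modules.*

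For a class with one member, this recovers Hada's decomposition, with semialgebraic chambers.

**Corollary 3.** *Consider a compact Sasakian manifold of dimension at least $5$, with its Reeb torus, and fix a smooth equivariant complex vector bundle on it. There is one finite semialgebraic decomposition of the Reeb cone on whose pieces the stability and semistability of every invariant transverse holomorphic structure on the bundle are constant.*

Section 7 shows that $a_2$ cannot be omitted from the type, and that Theorem 1(b) fails if everywhere unstable modules are included. Our proof gives no effective bound on the number of cones.

### Method

We polarize the slope to a multilinear function of several Reeb vectors, and prove a Bogomolov inequality for these mixed slopes on the *closed* Reeb cone (§3). This gives estimates on compact sets (§4). To reach the boundary we induct along a flag of faces (§5). On each face, integrality turns an approximate inequality into an exact one.

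Changing one polarization at a time is a familiar device [L2, GT]. We also use positivity of multidegrees [MS, Ch. 8] and the Grauert–Mülich argument [HL, §3.1]. Related Bogomolov inequalities appear in [HaL, HI] for weighted stability on manifolds, and in [L3] for normal surfaces.

## 2. Multidegrees and mixed slopes

Let $\sigma$ be the closure of $\mathfrak t_+$. It is a pointed rational polyhedral cone. Write $x\le y$ if $y-x\in\sigma$.

Choose nonzero homogeneous generators $z_1,\dots,z_\ell$ of $R$, with nonzero weights $\alpha_i$, and **list each generator twice**. Let $S\to R$ be the resulting surjection from a polynomial ring. Put
$$e=\ell-d,\qquad m=e+1,\qquad |x|=\sum_i\alpha_i(x),\qquad \alpha_I=\prod_{i\in I}\alpha_i .$$
Let $\mathcal I$ be the collection of sets $I$ for which $(z_i)_{i\notin I}$ is a transcendence basis of $\operatorname{Frac}R$. Each has $e$ elements. Let $J$ be the ideal of polynomials on $\mathfrak t$ generated by the $\alpha_I$ with $I\in\mathcal I$.

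A free resolution over $S$ shows that
$$K_M=F_M\prod_i(1-e^{-\alpha_i})$$
is a finite integer combination of exponentials $e^{-\chi}$.

Lemmas 2.1 and 2.2 use only that $R$ is a graded domain whose generators have weights simultaneously positive somewhere on $\mathfrak t$. We prove them in that generality.

**Lemma 2.1.** *The Taylor series of $K_M$ is $\sum_{j\ge0}p_j(M)$, where $p_j(M)\in J$ is homogeneous of degree $e+j$. Each $p_j$ is additive and takes values in a lattice of rational polynomials. Moreover:*

1. *$p_0(M)=\operatorname{rk}(M)P$, where $P=\sum_{I\in\mathcal I}c_I\alpha_I$ with all $c_I>0$.*
2. *If $M$ is torsion, then $p_1(M)$ is a sum of products $\alpha_I$ with $|I|=m$. It vanishes if $\dim M\le d-2$.*

*Proof.* Additivity and the lattice assertion are clear.

Filter $M$ by shifts of modules $S/\mathfrak p$ with $\mathfrak p$ prime. Replace $\mathfrak p$ by an initial ideal, and filter again by shifts of modules $S/(z_i:i\in I)$. This expresses $K_M$ as a sum of terms $e^{-\chi}\prod_{i\in I}(1-e^{-\alpha_i})$.

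For each such $I$ we have $\operatorname{in}\mathfrak p\subset(z_i:i\in I)$. So the variables outside $I$ are algebraically independent modulo $\mathfrak p$. Hence $I$ contains a member of $\mathcal I$, and $|I|\ge\ell-\dim M$. Since $M$ contains a free submodule with torsion quotient, this proves everything except the strict positivity of the $c_I$.

Given $I\in\mathcal I$, use a lexicographic order in which the variables in $I$ are largest. The initial ideal of $\ker(S\to R)$ then lies in $(z_i:i\in I)$, so $I$ occurs in the resulting expression for $P$. Average these expressions over all $I$. ∎

Comparing the expansions of $F_M/F_R=K_M/K_R$ gives
$$\operatorname{rk}(M)\,\mu_\tau(M)=\frac{p_1(M)-\operatorname{rk}(M)p_1(R)}{P}(\tau).\tag{2.1}$$

### Faces

Let $\varphi$ be a face of $\sigma$, with relative interior $\varphi^\circ$. Put $\Sigma'=\{i:\alpha_i|_\varphi=0\}$, and let $\Sigma''$ be the complement. The subalgebra $R'$ generated by the $z_i$ with $i\in\Sigma'$ is isomorphic to $R/(z_i:i\in\Sigma'')$. Let $e',\mathcal I',P'$ be the data attached to $R'$.

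Let $\mathcal I''$ consist of the subsets of $\Sigma''$ whose complements in $\Sigma''$ give transcendence bases of $\operatorname{Frac}R$ over $\operatorname{Frac}R'$. They have size $e''=e-e'$. Independent sets extend to transcendence bases, and generating sets contain them. Therefore:

**(2.2)** For $I\in\mathcal I$, the set $I\cap\Sigma'$ contains a member of $\mathcal I'$, and $I\cap\Sigma''$ is contained in a member of $\mathcal I''$. The members of $\mathcal I$ with $|I\cap\Sigma'|=e'$ are exactly the unions $I'\cup I''$ with $I'\in\mathcal I'$ and $I''\in\mathcal I''$.

**Lemma 2.2.** *The functions $p_j(M)/P$ and $p_j(M)/P'$ are Lipschitz on bounded subsets of $\mathfrak t_+$.*

*Proof.* Induct on $\ell$, the case $\ell=0$ being trivial. Decompose $M$ according to cosets of the lattice generated by the $\alpha_i$. Shifting a summand multiplies its $K$-function by an exponential. So we may assume that the $\alpha_i$ generate $X$, and hence that $\sigma$ is pointed.

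Let $\varphi\ne0$. Then $R'$ has fewer than $\ell$ generators. The Koszul homology modules $H_k$ of $M$ with respect to $(z_i)_{i\in\Sigma''}$ are finite $R'$-modules, and
$$K_M=\sum_k(-1)^kF_{H_k}\prod_{i\in\Sigma'}(1-e^{-\alpha_i}).$$
By induction, $p_j(M)/P'$ and $P/P'$ are Lipschitz on bounded sets. By (2.2), $P/P'\ge c\,\alpha_{I''}$ for some $c>0$ and $I''\in\mathcal I''$. Thus $P/P'$ is bounded away from zero near each point of $\varphi^\circ$.

It follows that $p_j(M)/P$ has bounded gradient near every nonzero point of $\sigma$. It is constant if $j=0$, and homogeneous of degree $j\ge1$ otherwise. Compactness of $\{x\in\sigma:|x|=1\}$ finishes the proof. ∎

### Mixed slopes

For a homogeneous polynomial $p$ of degree $k$, write
$$p[v_1,\dots,v_k]=\partial_{v_1}\cdots\partial_{v_k}p .$$
In a tuple, $v^a$ means $a$ copies of $v$. Polarizations of products of the $\alpha_i$ are nonnegative and monotone on $\sigma$. We write $\lesssim$ for an inequality up to a constant factor. For fixed $p\in J$ of degree $e+j$, Lemma 2.1 gives
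$$|p[v_1,\dots,v_{e+j}]|\lesssim|x|^jP(x)\qquad(0\le v_i\le x).\tag{2.3}$$

For $w\in\sigma^m$ define
$$\deg_wM=p_1(M)[w],\qquad\mu_w(M)=\deg_wM/\operatorname{rk}M .$$
By (2.1), the tuple $w=\tau^m$ gives $\tau$-stability.

The degree $\deg_w$ is additive. On torsion modules it takes values in a finitely generated submonoid of $\mathbb R_{\ge0}$. Embed a torsion-free $M$ in a free module. Every submodule of $M$ then projects injectively, with torsion cokernel, to a sum of some of the free summands. So only finitely many degrees of submodules exceed any given number. The usual proof [HL, §1.3] therefore gives HN filtrations for every $w\in\sigma^m$.

Let $\rho_w(M)$ be the largest absolute value of an HN slope of $M$. Let $\operatorname{sp}_w(M)$ be the largest HN slope minus the smallest. As functions of the degree, both are subadditive and positively homogeneous.

Suppose a filtration of $M$ has torsion-free factors $G_1,G_2,\dots$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be real numbers. Then
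$$\sum_k\lambda_k\deg_wG_k\le\operatorname{rk}(M)\,\rho_w(M)\max_k|\lambda_k|.\tag{2.4}$$
Indeed, the terms with $\lambda_k>0$ form a positive combination of degrees of submodules. Those with $\lambda_k<0$ form a negative combination of degrees of quotients. The same argument applies to $\deg_w-c\operatorname{rk}$, with all HN slopes shifted by $c$.

## 3. A Bogomolov inequality on the closed Reeb cone

For $v=(v_0,\dots,v_m)\in\sigma^{m+1}$, let $v^{(i)}$ be $v$ with $v_i$ omitted. For $i\ne j$, let $v^{(ij)}$ be $v$ with $v_i$ and $v_j$ omitted. Put
$$\mu_i=\mu_{v^{(i)}},\qquad g_{ij}=P[v^{(ij)}],\qquad Q(a,b,c)=a^2+b^2+c^2-2ab-2bc-2ca .$$

**Theorem 3.1.** *There is a homogeneous $\kappa\in J$ of degree $e+2$ with the following property. Put $D(M)=\operatorname{rk}(M)\kappa-2p_2(M)$. If $v\in\sigma^{m+1}$ and $M$ is a $v^{(0)}$-semistable torsion-free module of rank $r$, then its slopes satisfy*
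$$2r\mu_0\mu_1\ge-g_{01}D(M)[v],\tag{B1}$$
$$r\,Q(g_{12}\mu_0,\ g_{02}\mu_1,\ g_{01}\mu_2)\le2g_{01}g_{02}g_{12}\,D(M)[v].\tag{B2}$$

Since $D$ is additive, both inequalities can be summed over the factors of any filtration with $v^{(0)}$-semistable factors.

*Proof.* **Step 1: test varieties.** Let $k\ge e$, and let $v$ be a $k$-tuple of lattice points of $\mathfrak t_+$. On $B=(\mathbb P^1)^k$, let $f_j$ be the class of a fibre of the $j$-th projection. Put
$$L_\chi=\mathcal O\Big(\sum_j\chi(v_j)f_j\Big),\qquad A=\mathcal O\Big(-\sum_jf_j\Big).$$
The $L_\chi$ define a $T$-torsor $\mathcal P\to B$. The associated bundle $\mathcal C_B=\mathcal P\times^T\mathcal C$ lies in the total space of $V=\bigoplus_iL_{\alpha_i}$. Modules give sheaves on $\mathcal C_B$ by an exact functor, which sends $R(\chi)$ to the pullback of $L_\chi$.

Put $\Pi=H^0(B,V)$ and
$$\mathcal Z=\{(s,b)\in\Pi\times B:s(b)\in\mathcal C_B\}.$$
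Evaluation $\mathcal Z\to\mathcal C_B$ is an affine-space bundle. Its relative tangent bundle is the pullback of $\mathcal K=\ker(\Pi\otimes\mathcal O_B\to V)$.

Let $Z_s\subset B$ be the fibre over $s\in\Pi$, and let $M_s$ be the sheaf on $Z_s$ induced by $M$. We always take $s$ general with respect to the finitely many modules under discussion. Then $Z_s$ is normal of dimension $k-e$, or empty. An invariant closed subset of $\mathcal C$ of codimension $c$ cuts out a subset of $Z_s$ of codimension at least $c$. By generic flatness, given exact sequences remain exact.

Apply this to a free resolution of $M$ over $S$. The Euler characteristic of $L_{-\chi}\otimes A$ on $B$ is $\prod_j(-\chi(v_j))$, which is the mixed derivative of $e^{-\chi}$ at $0$. Hence
$$\chi(Z_s,M_s\otimes A)=p_{k-e}(M)[v].\tag{3.1}$$
For $k=e$, the scheme $Z_s$ therefore has length $P[v]>0$.

Restriction to a fibre of the $j$-th projection maps $\Pi$ onto the corresponding space for $v^{(j)}$. So a general fibre of the $j$-th projection of $Z_s$ is a general test variety for $v^{(j)}$. In particular $Z_s$ is never empty.

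For $k>e$, the variety $Z_s$ is irreducible. Indeed, the $L_{\alpha_i}$ are very ample. So the complement of the diagonal in $\mathcal Z\times_\Pi\mathcal Z$ is an affine-space bundle over an open subset of $\mathcal C_B\times\mathcal C_B$, and is irreducible. If the general $Z_s$ were reducible, pairs of points on the same component and pairs on different components would give distinct components of this space.

If $M$ is torsion-free, then so is $M_s$, because $M$ embeds in a free module.

**Step 2: restriction to curves.** Let $k=m$, and let $\Gamma=\max_jP[v^{(j)}]$. This is the largest degree of an $f_j$ on the smooth curve $Z_s$. We claim that every torsion-free $M$ of rank $r$ satisfies
$$\operatorname{sp}(M_s)\le\operatorname{sp}_v(M)+2r\Gamma .\tag{3.2}$$
By (3.1), the slope of $M_s$ differs from $\mu_v(M)$ by a constant independent of $M$. So it suffices to show that, for $v$-semistable $M$, consecutive HN slopes of $M_s$ differ by at most $\Gamma$.

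Suppose some gap exceeds $\Gamma$. Let $\mathcal N$ be the corresponding term of the relative HN filtration over an open subset of $\Pi$. Its second fundamental form along the fibres of $\mathcal Z\to\mathcal C_B$ restricts on $Z_s$ to a map
$$\mathcal K\otimes\mathcal N_s\longrightarrow M_s/\mathcal N_s .$$

On $\mathbb P^1$, the kernel of evaluation for an ample line bundle is a sum of copies of $\mathcal O(-1)$. The kernel of a tensor product of surjections is generated by the kernels of the factors. So $\mathcal K$ is a quotient of a sum of bundles $\mathcal O(-f_j)$. The assumed gap forces the displayed map to vanish.

Thus $\mathcal N$ is constant along the irreducible fibres of evaluation, and descends generically to $\mathcal C_B$. The group $\mathrm{SL}_2^k\times T$ acts on the whole construction and is transitive on $\mathcal P$. It preserves $\mathcal N$, by uniqueness of the HN filtration. Hence the pullback of the descended subsheaf to $\mathcal P\times\mathcal C$ comes from $\mathcal C$. It is also invariant under the diagonal action of $T$.

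We obtain a saturated graded submodule $N\subset M$ with $N_s=\mathcal N_s$. By (3.1) it destabilizes $M$. This contradiction proves (3.2).

**Step 3: Riemann–Roch on surfaces.** Now let $v=(v_0,\dots,v_m)$ consist of lattice points of $\mathfrak t_+$. Let $M$ be any torsion-free module of rank $r$.

Fix an equivariant projective resolution $\widetilde{\mathcal C}\to\mathcal C$ that is an isomorphism over the smooth locus. By generic smoothness it induces a resolution $\pi:\widetilde Z\to Z=Z_s$. Let $\Lambda$ be the equivariant line bundle $\omega_{\widetilde{\mathcal C}}(\sum\alpha_i)$, and use the same letter for the bundle it induces on $\widetilde Z$. Since $K_B=2A$ and $\det\mathcal K=(\det V)^{-1}$, we have
$$K_{\widetilde Z}=2A+\Lambda .$$

Generic base change and (3.1) give
$$\chi(\widetilde Z,\Lambda^{\otimes j}\otimes A)=\sum_i(-1)^ip_2\big(H^i(\widetilde{\mathcal C},\Lambda^{\otimes j})\big)[v]\qquad(j=-1,0,1).$$
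Taking the second difference in $j$ shows that $\Lambda^2=q[v]$, for a polynomial $q\in J$ independent of $v$. Define
$$\kappa=2p_2(R)-q/4 .$$

Put $E=(\pi^*M_s)^{\vee\vee}$, a vector bundle on $\widetilde Z$. The map $M_s\to\pi_*E$ is injective with cokernel of finite length.

Take an affine neighbourhood of the finite set over which $\pi$ is not an isomorphism. There, $r$ general sections of $M_s$ generate $E$ at the generic points of all exceptional curves. The cokernel of $\mathcal O^r\to E$ thus has support finite over $Z$. So $R^1\pi_*E$ is a quotient of $(R^1\pi_*\mathcal O)^r$, and the Leray spectral sequence gives
$$\chi(Z,M_s\otimes A)-r\chi(Z,A)\le\chi(\widetilde Z,E\otimes A)-r\chi(\widetilde Z,A).$$

Put $\zeta=c_1(E)/r-\Lambda/2$ and $\Delta=2rc_2(E)-(r-1)c_1(E)^2$. By Riemann–Roch, the right side equals
$$\tfrac r2\big(\zeta^2-\Lambda^2/4\big)-\Delta/(2r).$$
Using (3.1) on the left, we obtain
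$$\zeta^2+D(M)[v]/r\ge\Delta/r^2 .\tag{3.3}$$
Riemann–Roch on general fibres, together with (3.1), also gives
$$\zeta\cdot f_j=\mu_j(M),\qquad f_j^2=0,\qquad f_i\cdot f_j=g_{ij}>0\quad(i\ne j).$$

**Step 4: Bogomolov and Hodge.** For a rational ample class $H$ on $\widetilde Z$, apply Bogomolov's inequality [HL, Theorem 3.4.1] to the HN factors of $E$. The Hodge index theorem then gives the standard bound
$$\Delta\,H^2\ge-\tfrac12r^2\operatorname{sp}_H(E)^2 .$$
Put $b_j=\operatorname{sp}_{v^{(j)}}(M)+2r\max g_{ik}$. Restriction to a general fibre and (3.2) give $\operatorname{sp}_{f_j}(E)\le b_j$. Let $H$ approach $f_0/b_0+f_1/b_1$ through positive combinations of $f_0$, $f_1$ and a fixed ample class. By subadditivity, $\limsup\operatorname{sp}_H(E)\le2$. Therefore
$$g_{01}\Delta/r^2\ge-b_0b_1 .\tag{3.4}$$

The intersection form is negative definite on the orthogonal complements of $\langle f_0,f_1\rangle$ and $\langle f_0,f_1,f_2\rangle$. Projecting $\zeta$ to these subspaces gives
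$$g_{01}\zeta^2\le2\mu_0\mu_1,\qquad 2g_{01}g_{02}g_{12}\zeta^2\le-Q(g_{12}\mu_0,g_{02}\mu_1,g_{01}\mu_2).$$
Together with (3.3) and (3.4), these yield
$$\begin{aligned}2\mu_0\mu_1&\ge-g_{01}D(M)[v]/r-b_0b_1,\\ Q(g_{12}\mu_0,g_{02}\mu_1,g_{01}\mu_2)&\le2g_{02}g_{12}\big(g_{01}D(M)[v]/r+b_0b_1\big).\end{aligned}\tag{3.5}$$

**Step 5: two limits.** Replace $v$ by $av$ and let the integer $a$ tend to infinity. The $g_{ij}$ scale as $a^e$, the $\mu_j$ and $\operatorname{sp}_{v^{(j)}}$ as $a^{e+1}$, and $D(M)[v]$ as $a^{e+2}$. So (3.5) holds with $b_j=\operatorname{sp}_{v^{(j)}}(M)$, for all rational $v\in\mathfrak t_+^{m+1}$.

Finally, approximate any $v\in\sigma^{m+1}$ by rational tuples $v'$ with $v'_j-v_j\in\mathfrak t_+$. The difference $\deg_{v'^{(j)}}-\deg_{v^{(j)}}$ is a combination, with small nonnegative coefficients, of the finitely many degrees attached to tuples of ray generators of $\sigma$. By subadditivity,
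$$\limsup\operatorname{sp}_{v'^{(j)}}(M)\le\operatorname{sp}_{v^{(j)}}(M).$$
If $M$ is $v^{(0)}$-semistable, then $b_0b_1\to0$, and (B1) and (B2) follow. ∎

## 4. Estimates near a face

From now on we fix a type, of rank $r$. This fixes $p_1$, $p_2$ and $D$. Implied constants may depend on the type and on fixed vectors, but not on the module.

**Lemma 4.1.** *Let $G$ be torsion-free of the given type. Suppose that $w,w'\in\sigma^m$ and $x\in\mathfrak t_+$ satisfy $w_j\le w'_j\le x$ for all $j$. Then*
$$\rho_w(G)\lesssim\rho_{w'}(G)+|x|P(x).$$

*Proof.* It suffices to change one entry. Write $w=(v_1,\dots,v_m)$ and $w'=(v_0+v_1,v_2,\dots,v_m)$, so that $\mu_{w'}=\mu_0+\mu_1$. Let $G_k$ be the $w$-HN factors of $G$. By (2.4) and (B1),
$$r\rho_w(G)\rho_{w'}(G)\ge\sum_k\mu_0(G_k)\deg_{w'}G_k\ge\rho_w(G)^2-\tfrac12g_{01}D(G)[v].$$
By (2.3), the last product is $O(|x|^2P(x)^2)$. ∎

Fix a nonzero face $\varphi$, possibly $\sigma$ itself, and fix $u\in\varphi^\circ$. Since each generator was listed twice, $e''\ge1$. In the rest of this section, $x$ ranges over a **bounded** subset of $\mathfrak t_+$ and satisfies $x\ge u$. It may approach the boundary of $\sigma$.

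For a tuple $Y$ in $\varphi$, put
$$p\langle Y\rangle=\frac{p[Y,x,\dots,x]}{e'!\,P'(x)},$$
with as many copies of $x$ as the degree of $p$ requires. Write $\deg\langle Y\rangle$ and $\rho\langle Y\rangle$ for the correspondingly normalized degree and HN bound. Inequalities (B1) and (B2) are homogeneous, so they hold for the normalized quantities.

We need three facts.

**(F1)** *For $p=p_j(M)$ there is a homogeneous polynomial $\bar p$ of degree $e''+j$ on the span of $\varphi$, independent of $x$, such that*
$$p(y+tx)=t^{e'}P'(x)\bar p(y)+O(t^{e'+1}).$$

Indeed, $p/P'$ extends continuously to $\sigma$ by Lemma 2.2. Take $\bar p$ to be its restriction to $\varphi$, and use $P'(y+tx)=t^{e'}P'(x)$.

It follows that $p\langle Y\rangle=\bar p[Y]$ when $Y$ has length $e''+j$. It also follows that the continuous extension of $p/P$ equals $\bar p/\bar P$ on $\varphi^\circ$. Taking $x$ to be a fixed lattice point shows that the polynomials $\bar p_1(M)$ lie in a lattice. By (2.2), $\bar P$ is a combination of all the $\alpha_I$, $I\in\mathcal I''$, with positive coefficients.

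**(F2)** *For fixed homogeneous $p\in J$ and fixed $Y$, we have $p\langle Y\rangle=O(1)$. If $Y$ lies in $\varphi^\circ$ and has length at most $e''$, then $P\langle Y\rangle\asymp1$. In particular, $P(x)\asymp P'(x)$.*

By (2.2), $p$ lies in the ideal generated by the $\alpha_{I'}$ with $I'\in\mathcal I'$. Their linear factors vanish on $\varphi$, and $\alpha_{I'}(x)\lesssim P'(x)$. This gives the upper bound. For the lower bound, replace copies of $x$ by $u$ until $e'$ remain, and use (F1).

**(F3)** *If $y\in\varphi$, $y\ge\delta u$ and $0\le t\le\delta$, then*
$$P(y+tx)\lesssim\delta^{e'}P'(x)\bar P(y).$$

For $i\in\Sigma''$ we have $\delta\lesssim\alpha_i(y)$ and $\alpha_i(y+tx)\lesssim\alpha_i(y)$. For $i\in\Sigma'$ we have $\alpha_i(y+tx)\le\delta\alpha_i(x)$. Given $I\in\mathcal I$, choose $I'\subset I\cap\Sigma'$ and $I''\supset I\cap\Sigma''$ as in (2.2). The surplus factors from $\Sigma'$ are $O(\delta)$, and their number equals $|I''\setminus I|$. Hence $\alpha_I(y+tx)\lesssim\delta^{e'}\alpha_{I'}(x)\alpha_{I''}(y)$, proving (F3).

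Put $\bar\rho_u=\rho\langle u^{e''+1}\rangle$. By (F1), it is independent of $x$. For fixed $Y$ and torsion-free $G$ of the given type, Lemma 4.1 and (F2) give
$$\rho\langle Y\rangle(G)\lesssim\rho\langle\varnothing\rangle(G)+1,\tag{4.1}$$
$$\rho\langle Y\rangle(G)\lesssim\bar\rho_u(G)+1\qquad\text{if $Y$ has length }e''+1.\tag{4.2}$$

The next lemma transfers information from fixed points of $\varphi^\circ$ to points that may approach the boundary of $\varphi$. Let $\mathcal V$ be the real span of all the polynomials $p_1(M)$.

**Lemma 4.2.** *Let $x_n\ge u$ be a bounded sequence in $\mathfrak t_+$, and use $x_n$ in the brackets at index $n$. Let $\psi_n\in\mathcal V$, $U_n\to\infty$ and $c>0$. Assume:*

1. *$\bar\psi_n$ is independent of $n$ and nonnegative on $\varphi$.*
2. *For each fixed $y\in\varphi^\circ$, we have $\psi_n\langle y^a\rangle=O(U_n)$ for $0\le a\le e''$, and $\psi_n\langle y^{e''}\rangle/U_n\to c\bar P(y)$.*

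*Let $y_n\in\varphi$ and $\delta_n,\varepsilon_n>0$ satisfy $y_n\ge\delta_nu$ and $\varepsilon_n/\delta_n\to0$. Then $\psi_n(y_n+\varepsilon_nx_n)>0$ for large $n$.*

*Proof.* For $\psi\in\mathcal V$, the function $\psi/P$ is homogeneous of degree one. By Lemma 2.2 it is Lipschitz on all of $\sigma$. Put $\tau_n=y_n+\varepsilon_nx_n$. Since $\bar\psi_1\ge0$, (F3) gives
$$\psi_1(\tau_n)\ge-O(\varepsilon_n)P(\tau_n)\ge-O(1)\,\varepsilon_n^{e'+1}P'(x_n)\bar P(y_n).\tag{4.3}$$

Let $W_a$ be the space of homogeneous polynomials $h$ of degree $a$ on the span of $\varphi$ for which
$$\|h\|=\sup_{y\in\varphi,\ y\ge u}|h(y)|/\bar P(y)<\infty .$$
This is a finite-dimensional normed space. So pointwise boundedness or convergence on $\varphi^\circ$ implies boundedness or convergence in norm. By homogeneity,
$$|h(y)|\le\|h\|\,\delta^{a-e''}\bar P(y)\qquad(y\ge\delta u).\tag{4.4}$$

Suppose $\psi\in\mathcal V$ has $\bar\psi=0$. Taylor's formula reads
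$$\psi(y+tx)=P'(x)\sum_{a=0}^{e''}c_a\,t^{m-a}\psi\langle y^a\rangle,\qquad c_a=\frac{e'!}{a!(m-a)!}.$$
For fixed $\psi$ and $x$, the Lipschitz property and (F3) give $|\psi(y+tx)|\lesssim\bar P(y)$ whenever $y\ge u$ and $0\le t\le1$. Interpolation in $t$ shows that $y\mapsto\psi\langle y^a\rangle$ belongs to $W_a$.

Hence $h_{n,a}(y)=(\psi_n-\psi_1)\langle y^a\rangle/U_n$ belongs to $W_a$. By assumption 2 and (F2), these polynomials are bounded in norm, and $h_{n,e''}\to c\bar P$ in norm. By (4.4) and $\varepsilon_n/\delta_n\to0$,
$$(\psi_n-\psi_1)(\tau_n)=U_n\,\varepsilon_n^{e'+1}P'(x_n)\bar P(y_n)\big(c\,c_{e''}+o(1)\big).$$
This dominates the error in (4.3). ∎

## 5. A uniform bound over the whole Reeb cone

We first show that instability which is bounded on a face, but unbounded off it, persists arbitrarily close to that face.

**Proposition 5.1.** *Let $\varphi,u,x_n,y_n,\delta_n,\varepsilon_n$ be as in Lemma 4.2. Let $G_n$ be torsion-free modules of the given type such that*
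$$\bar\rho_u(G_n)=O(1),\qquad\rho\langle\varnothing\rangle(G_n)\to\infty .$$
*Then $U_n=\rho\langle u^{e''}\rangle(G_n)$ tends to infinity. After passing to a subsequence, there are real numbers $\lambda_1>\dots>\lambda_l$ and coarsenings of the $\langle u^{e''}\rangle$-HN filtrations of the $G_n$, with factors $G_{n,1},\dots,G_{n,l}$ of constant ranks $r_i$, such that:*

*(i) All $\langle u^{e''}\rangle$-HN slopes of $G_{n,i}$ equal $(\lambda_i+o(1))U_n$.*

*(ii) The polynomial $\psi_n=\sum_i\lambda_ip_1(G_{n,i})$ satisfies $\psi_n(y_n+\varepsilon_nx_n)>0$.*

*Proof.* All degrees and numbers $g_{ij}$ in this proof are normalized as in §4.

**Step 1: $U_n$ controls all the mixed slopes.** Let $G$ be any torsion-free module of the given type. For $1\le a\le e''$, apply (B2) with
$$v=(u,x,x,u^{a-1},x^{e-a})$$
to the $\langle u^{a-1}\rangle$-HN factors of $G$. Here $\mu_1=\mu_2$ is the $\langle u^a\rangle$-slope. By (F2), $g_{12}\asymp1$ and $g_{01}=g_{02}\asymp1$. Since $Q(A,B,B)=A^2-4AB$, summing and using (2.4) gives
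$$\rho\langle u^{a-1}\rangle(G)^2\lesssim\rho\langle u^{a-1}\rangle(G)\,\rho\langle u^a\rangle(G)+1 .$$
Iterate this and use (4.1). For every fixed $Y$, including the empty tuple, we get
$$\rho\langle Y\rangle(G)\lesssim\rho\langle u^{e''}\rangle(G)+1 .\tag{5.1}$$
In particular $U_n\to\infty$.

Pass to a subsequence along which the $\langle u^{e''}\rangle$-HN factors of $G_n$ have constant ranks, and their slopes divided by $U_n$ converge. Merge factors having the same limit. This defines $G_{n,i}$ and $\lambda_i$ satisfying (i), with $\max|\lambda_i|=1$.

The module $E_n=\bigoplus_iG_{n,i}$ has the given type, and $\rho\langle u^{e''}\rangle(E_n)=U_n$. Applying (5.1) to it gives
$$\rho\langle Y\rangle(G_{n,i})=O(U_n).\tag{5.2}$$

**Step 2: the factors are numerically bounded on the face.** Fix $y\in\varphi^\circ$. Suppose a module of the given type has a filtration with $\langle y^{e''}\rangle$-semistable factors $F_k$ of slopes $q_k$. Then (B1), with $v=(y,x,y^{e''},x^{e'})$, gives
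$$\sum_kq_k\deg\langle y^{e''+1}\rangle(F_k)\ge-O(1).\tag{5.3}$$

Apply this with $y=u$ to the HN filtration $N_1\subset\dots\subset N_K=G_n$. Write $\bar d=\deg\langle u^{e''+1}\rangle$. Summation by parts gives
$$\sum_{k<K}(q_k-q_{k+1})\bar d(N_k)+q_K\bar d(G_n)\ge-O(1).$$
Since $\bar\rho_u(G_n)=O(1)$, each summand is at most $O(U_n)$. Hence each is also at least $-O(U_n)$. For the terms retained in the coarsening, $q_k-q_{k+1}\asymp U_n$. These terms therefore satisfy $\bar d(N_k)=O(1)$.

Taking preimages in $G_n$ now shows that submodules of $G_{n,i}$ have $\bar d$ bounded above. Since $\bar d(E_n)$ is fixed, $\bar\rho_u(E_n)=O(1)$. By (4.2),
$$\rho\langle Y\rangle(G_{n,i})=O(1)\qquad\text{for each fixed $Y$ of length }e''+1 .\tag{5.4}$$
Thus the polynomials $\bar p_1(G_{n,i})$ are bounded. They lie in a lattice, so we may pass to a subsequence along which they are constant. In particular, **$\bar\psi_n$ is independent of $n$**.

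**Step 3: the leading slopes are proportional along the face.** We claim that, for each fixed $Y\in(\varphi^\circ)^{e''}$, all $\langle Y\rangle$-HN slopes of $G_{n,i}$ equal
$$\Big(\lambda_i\frac{\bar P[Y]}{\bar P[u^{e''}]}+o(1)\Big)U_n .\tag{5.5}$$
This holds for $Y=u^{e''}$. So it suffices to pass from a tuple $(\eta_0,Y')$ to a tuple $(\eta_1,Y')$. Take
$$v=(\eta_0,\eta_1,x,Y',x^{e'}).$$
Then $\mu_0$, $\mu_1$ and $\mu_2$ are the slopes for $\langle\eta_1,Y'\rangle$, $\langle\eta_0,Y'\rangle$ and $\langle\eta_0,\eta_1,Y'\rangle$, respectively. Also
$$g_{12}=\bar P[\eta_0,Y'],\qquad g_{02}=\bar P[\eta_1,Y'],\qquad g_{01}=O(1).$$

Let $F_{ik}$, of rank $r_{ik}$, be the $\mu_0$-HN factors of $G_{n,i}$. Put $L_i=\lambda_iU_ng_{12}g_{02}/\bar P[u^{e''}]$, and set
$$A_{ik}=g_{12}\mu_0(F_{ik})-L_i,\qquad B_{ik}=g_{02}\mu_1(F_{ik})-L_i,\qquad C_{ik}=g_{01}\mu_2(F_{ik}).$$
We have the identity
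$$Q(A+L,B+L,C)=A^2-2AB-2AC+(B-C)^2-4LC .$$
Summing (B2) over all $i$ and $k$ therefore gives
$$\sum r_{ik}A_{ik}^2\le2\sum r_{ik}A_{ik}B_{ik}+2\sum r_{ik}A_{ik}C_{ik}+4\sum r_{ik}L_iC_{ik}+O(1).$$

Let $A_*=\max|A_{ik}|$. For each $i$, the $A_{ik}$ decrease with $k$, so (2.4) applies on $G_{n,i}$.

- By the shifted form of (2.4) and the claim for $(\eta_0,Y')$, the first sum on the right is at most $o(U_n)A_*$.
- By (2.4) and (5.4), the second is at most $O(A_*)$.
- The third equals $\sum_ir_iL_ig_{01}\mu_2(G_{n,i})$, which is $O(U_n)$ by (5.4).

Hence $A_*^2\le o(U_n)A_*+O(U_n)$, so $A_*=o(U_n)$. This proves (5.5).

**Step 4: exact positivity on the face.** Fix $y\in\varphi^\circ$ and put $c_y=\bar P(y)/\bar P(u)>0$. Apply (5.3) to the $\langle y^{e''}\rangle$-HN factors of all the $G_{n,i}$. By (5.5), their slopes are
$$q_{ik}=c_y\lambda_iU_n+\theta_{ik},\qquad\theta_{ik}=o(U_n),$$
and $\theta_{ik}$ decreases with $k$. By (2.4) and (5.4), the $\theta_{ik}$ contribute at most $o(U_n)$ to (5.3). Thus
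$$c_yU_n(e''+1)!\,\bar\psi_n(y)\ge-o(U_n).$$
Since $\bar\psi_n$ is independent of $n$, it follows that $\bar\psi_n\ge0$ on $\varphi$.

Finally, (5.2) gives $\psi_n\langle y^a\rangle=O(U_n)$, and (5.5) gives
$$\psi_n\langle y^{e''}\rangle/U_n\longrightarrow\Big(\sum_ir_i\lambda_i^2\Big)\bar P(y)/\bar P(u).$$
Lemma 4.2 proves (ii). ∎

Fix $C_0>0$. Let $\mathcal G$ be the class of torsion-free modules $G$ of the given type for which there are $\tau\in\mathfrak t_+$ and a decomposition $G=H_1\oplus\dots\oplus H_s$ with the following two properties. The $H_j$ are $\tau$-semistable with non-increasing slopes, and
$$\deg_w(H_1\oplus\dots\oplus H_j)\le C_0|x|P(x)\tag{5.6}$$
whenever $j<s$, $x\in\mathfrak t_+$ and $0\le w_1,\dots,w_m\le x$. Condition (5.6) is empty when $s=1$, so $\mathcal S\subset\mathcal G$.

**Theorem 5.2.** *For each fixed $w\in\sigma^m$, the function $\rho_w$ is bounded on $\mathcal G$.*

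*Proof.* Suppose $G_n\in\mathcal G$ and $\rho_w(G_n)\to\infty$. Let $\tau_n$ be the corresponding Reeb vectors. We pass to subsequences freely, and often suppress $n$.

**Separating the scales.** Write $\tau_n=\sum_{j=1}^kt_j\xi_j$, where $\xi_1,\dots,\xi_k$ are the ray generators of $\sigma$ and all $t_j>0$. We may assume that $t_1\ge\dots\ge t_k$ and that all ratios $t_{j+1}/t_j$ converge. Split the indices into blocks at the places where the limit is zero. Let the blocks end at $j_1<\dots<j_b=k$, and put $j_0=0$. Define
$$u_a=\sum_{j\le j_a}\xi_j,\qquad\gamma_a=t_{j_a},\qquad x^{(a)}=u_{a-1}+\sum_{j>j_{a-1}}\frac{t_j}{\gamma_a}\xi_j .$$
For each $a\ge1$, the points $x^{(a)}$ form a bounded sequence in $\mathfrak t_+$, and $x^{(a)}\ge u_a$.

We prove by induction on $a$ that
$$\rho_{(x^{(a)})^m}(G_n)\lesssim P(x^{(a)}).\tag{5.7}$$
Since $u_b\in\mathfrak t_+$, the case $a=b$ and Lemma 4.1 will bound $\rho_w(G_n)$, a contradiction.

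For $a=1$, the point $x^{(1)}$ is a multiple of $\tau_n$. The total degree is $O(P(x^{(1)}))$ by (2.3). If $s>1$, the largest HN slope is at most $O(P(x^{(1)}))$ by (5.6). This gives (5.7).

**The induction step.** Assume (5.7) for some $a<b$. Put $u=u_a$, and let $\varphi$ be the face with $u\in\varphi^\circ$. By (4.1), applied with $x=x^{(a)}$, we have $\bar\rho_u(G_n)=O(1)$. Now set
$$x_n=x^{(a+1)},\qquad\varepsilon_n=\gamma_{a+1},\qquad\delta_n=\gamma_a-\gamma_{a+1},\qquad y_n=\sum_{j\le j_a}(t_j-\varepsilon_n)\xi_j .$$
Then $\tau_n=y_n+\varepsilon_nx_n$, $y_n\in\varphi$, $y_n\ge\delta_nu$ and $\varepsilon_n/\delta_n\to0$.

If (5.7) fails for $a+1$, Proposition 5.1 applies along a subsequence and gives $\psi_n(\tau_n)>0$. We show that this is impossible.

HN filtrations are compatible with direct sums. Hence $G_{n,i}=\bigoplus_jH_{ij}$, where $H_{1j},H_{2j},\dots$ are the possibly zero factors of a filtration of $H_j$. We may assume that $s$ and all their ranks are constant. Put $\nu_j=\sum_i\lambda_i\operatorname{rk}H_{ij}$. By Proposition 5.1(i),
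$$\deg\langle u^{e''}\rangle(H_j)=(\nu_j+o(1))U_n .$$
By (5.6) and (F2), it follows that $\nu_1+\dots+\nu_j\le0$ for $j<s$. Since the type is fixed, also $\nu_1+\dots+\nu_s=0$.

Let $q_j=\mu_{\tau_n^m}(H_j)$. The module $H_j$ is $\tau_n$-semistable, so the shifted form of (2.4) gives
$$\sum_i\lambda_i\deg_{\tau_n^m}H_{ij}\le\nu_jq_j .$$
Consequently
$$m!\,\psi_n(\tau_n)\le\sum_j\nu_jq_j=\sum_{j<s}(\nu_1+\dots+\nu_j)(q_j-q_{j+1})\le0 .$$
This contradiction completes the induction. ∎

## 6. Proofs of the main results

### Proof of Theorem 1(a)

We use the following theorem of Maruyama and Langer [L1, Theorem 4.4]; see also [L2].

> On $\mathbb P^k$, $k\ge2$, the reflexive sheaves with fixed rank and degree, with $\mu_{\max}$ bounded above, and with third Hilbert coefficient bounded below form a bounded family.

On $\mathbb P^1$ the same holds without the last condition, since vector bundles split.

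Let $M$ range over the reflexive hulls of members of $\mathcal S$. Taking the hull preserves $a_0$, $a_1$ and every $\rho_w$, and does not decrease $a_2$. By Theorem 5.2, the $\tau$-slopes of submodules of $M$ are uniformly bounded above for each fixed $\tau$.

Fix a lattice point $\xi\in\mathfrak t_+$. For the $\mathbb Z$-grading it defines, choose a Noether normalization $A\subset R$ whose $d$ variables have a common degree $h$. For a finite $\mathbb Z$-graded $A$-module $N$, let $\mathcal E_j(N)$ be the sheaf on $\mathbb P^{d-1}$ associated with $\bigoplus_nN_{hn+j}$. Put
$$\mathcal E(N)=\bigoplus_{j=0}^{h-1}\mathcal E_j(N).$$
If $\mathcal E_j(N)$ has Hilbert polynomial $\sum_i\beta_{ji}n^{d-1-i}/(d-1-i)!$, then
$$\sum_n\dim N_n\,e^{-nt}=\sum_{j=0}^{h-1}e^{-jt}\sum_{i=0}^{d-1}\beta_{ji}(ht)^{i-d}+O(1).\tag{6.1}$$
In particular, for a torsion-free $\mathbb Z$-graded $R$-module $N$, the difference $\mu_\xi(N)-h\,\mu(\mathcal E(N))$ is bounded independently of $N$.

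The module $M$ is torsion-free and satisfies Serre's condition $S_2$. So it is reflexive over $A$, and $M=\Gamma_*\mathcal E(M)$ after regrading.

Let $\mathcal F\subset\mathcal E_j(M)$ be the maximal destabilizing subsheaf, and put $N=\Gamma_*\mathcal F\subset M$. Fixed homogeneous generators of $R$ over $A$ exhibit $\mathcal E(RN)$ as a quotient of $\bigoplus_i\mathcal F(-n_i)$, with bounded $n_i$. Hence
$$\mu(\mathcal F)\le\mu(\mathcal E(RN))+O(1).$$
The right side is bounded above, because $RN$ has the same $\xi$-Hilbert function as an $X$-graded submodule of $M$. Thus $\mu_{\max}(\mathcal E(M))$ is bounded above.

By (6.1), the rank of $\mathcal E(M)$ is fixed and its degree is bounded. The degrees of the $\mathcal E_j(M)$ are bounded above, so they are all bounded. If $d\ge3$, formula (6.1) and the lower bound on $a_2(M)$ now bound $\sum_j\beta_{j2}$ below. The quoted theorem shows that the sheaves $\mathcal E(M)$ form a bounded family.

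Consequently the regraded $A$-modules $M$ have bounded regularity. They are generated by boundedly many elements of bounded $\xi$-degree. Over $R$, we may choose such generators to be $X$-homogeneous.

Their weights lie in a finite set. To see this, choose a basis $\tau_1,\tau_2,\dots$ of $\mathfrak t$ inside $\mathfrak t_+$ with sum $\xi$. A nonzero element of weight $\chi$ gives an inclusion $R(-\chi)\subset M$. So each $\chi(\tau_i)$ is bounded below. Their sum $\chi(\xi)$ is bounded above, so $\chi$ is bounded.

Thus $M$ is a quotient of one of finitely many graded free modules $F_0$. The kernel has bounded regularity over $A$, so it is generated in bounded $\xi$-degrees. As it lies in $F_0$, it is a quotient of one of finitely many graded free modules $F_1$. ∎

### Proof of Theorem 1(b) and Theorem 2

A bounded class has finitely many Hilbert series, by generic freeness and Noetherian induction. Using Theorem 1(a), it therefore suffices to treat a class $\mathcal A$ of torsion-free modules of one type with the following property: for each $M\in\mathcal A$, the hull $M^{\vee\vee}$ is generically generated by homogeneous elements whose weights lie in a fixed finite set $\Xi$.

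Let $N\subset M$ be saturated. Then $(M/N)^{\vee\vee}$ contains a free module $\bigoplus_iR(-\chi_i)$ with torsion quotient, where all $\chi_i\in\Xi$. By Lemma 2.1 and (2.3),
$$\deg_wN\le\deg_wM-\sum_i\deg_wR(-\chi_i)\le C_0|x|P(x)\qquad(0\le w_j\le x),$$
with $C_0$ depending only on $\mathcal A$.

So the direct sum of the factors of any admissible filtration of any $M\in\mathcal A$, for any Reeb vector, belongs to $\mathcal G$. By Theorem 5.2, the polynomials $p_1$ of these factors are bounded. They lie in a lattice, so only finitely many occur.

Write $\theta_N(\tau)=\operatorname{rk}(N)\mu_\tau(N)$, with $\theta_0=0$. We have shown that the pairs $(\operatorname{rk}N,\theta_N)$, for all terms $N$ of all these filtrations, form a finite set $\mathcal D$. Decompose $\mathfrak t_+$ according to the signs of the functions
$$\det\begin{pmatrix}1&r_1&\theta_1(\tau)\\1&r_2&\theta_2(\tau)\\1&r_3&\theta_3(\tau)\end{pmatrix},\qquad(r_i,\theta_i)\in\mathcal D .$$
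Formula (2.1) also holds for a minimal system of generators of $R$. So, up to a positive factor, each determinant is a homogeneous rational polynomial of degree $\operatorname{embdim}\mathcal C-d+1$.

Fix $M\in\mathcal A$. Let $\mathcal D(M)\subset\mathcal D$ consist of the pairs realized by saturated submodules of $M$. For every $\tau$, the HN polygon of $M$ is the upper boundary of the convex hull of the points
$$(r',\theta(\tau)),\qquad(r',\theta)\in\mathcal D(M).$$
Indeed, all these points lie on or below the polygon, and they include its vertices.

A filtration by saturated submodules is $\tau$-admissible exactly when its polygon is the HN polygon. Equivalently, its pairs lie in $\mathcal D(M)$, and every point of $\mathcal D(M)$ lies on or below each line through two consecutive points of the filtration. This condition depends only on the signs of the determinants. ∎

### Proof of Corollary 3

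By [H, §2.2 and Theorem A], an invariant transverse holomorphic structure determines a reflexive module $M$ on the affine cone. The structure and the module have the same stability and semistability at every Reeb vector. For a fixed rational Reeb vector, with polarized orbifold quotient $(Y,L)$, this module is
$$M=\bigoplus_kH^0(Y,\bar E\otimes L^k),$$
where $\bar E$ is the descended bundle.

The summands vanish for $k\ll0$. For $k\gg0$, their characters are the equivariant indices of Dolbeault operators. Two structures on the same smooth equivariant bundle give operators with the same symbol, and hence the same index. So their series $F_M$ differ by a finite sum of exponentials, which has no pole at $t=0$. Since $d\ge3$, their types agree. Apply Theorem 1(b). ∎

## 7. Examples

**The coefficient $a_2$ is needed.** Suppose $\dim T\ge2$. The modules $R(\chi)\oplus R(-\chi)$ all have the same $a_0$ and $a_1$. Such a module is semistable exactly where $\chi(\tau)=0$. These hyperplanes are dense in $\mathfrak t_+$.

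**Everywhere unstable modules must be excluded from Theorem 1(b).** Give $R=\mathbb C[x_0,x_1,y_0,y_1]$ its usual bigrading, and let $I_a=(x_0^a,x_1^a)$ for $a\ge1$. By the Koszul resolution, the modules
$$M_a=I_a(a,1)\oplus R(-a,1)\oplus R$$
all have the Hilbert series of $R(0,1)^2\oplus R$. The three summands have slopes $a\tau_1+\tau_2$, $\tau_2-a\tau_1$ and $0$. So the HN filtration of $M_a$ changes along $\tau_2=a\tau_1$, and infinitely many rays occur.

**Irrational Reeb vectors contribute new modules to $\mathcal S$.** Let $R=\mathbb C[x,y,z,w]/(xw-yz)$, with weights $(1,0,0)$, $(1,1,0)$, $(1,0,1)$ and $(1,1,1)$. For $\tau=(a,b,c)$, the ideal $I=(x,y)$ has slope $-a(a+b)/(2a+b+c)$ by [H, Example 5.2]. The module $L=(I^2)^{\vee\vee}$ has twice this slope. Thus
$$R\oplus R(0,1,0)\oplus L(2,1,1)$$
is semistable exactly when $b=0$ and $(2a+c)^2=2a^2$. Its semistable cone is the single irrational ray through $(1,0,\sqrt2-2)$. Schmitt [S] found the analogous phenomenon for projective polarizations.
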